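\documentclass{llncs}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{thm-restate}

\newcommand{\osefe}{\textsc{OrthoSEFE-2}\xspace}
\newcommand{\psefe}{\textsc{PortSEFE}\xspace}
\newcommand{\nae}{\textsc{Nae-3Sat}\xspace}

\begin{document}

\title{Simultaneous Orthogonal Drawings\\ of Two Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given two graphs on the same $n$ vertices, the \osefe problem asks for planar orthogonal drawings of both that agree on the vertices and on the shared edges. It was known to be solvable in polynomial time if the shared graph is biconnected and the union graph has maximum degree~5. Hardness was known only for disconnected shared graphs.

We settle the complexity for connected shared graphs. The problem is NP-complete even if the shared graph is a Hamiltonian cycle and the union graph has maximum degree~6. In contrast, for union graphs of maximum degree~5 we solve it in $O(n^{3/2})$ time for every connected shared graph. Without connectivity, degree~5 is already NP-complete.
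\end{abstract}

\section{Introduction}

In an \emph{orthogonal drawing}, every edge is a path of axis-parallel segments that leaves each of its endpoints through one of four \emph{ports}. A graph has a planar drawing of this kind if and only if it is planar and has maximum degree at most~4; see, e.g.,~\cite{tamassia}. If two related graphs $G_1$ and $G_2$ are to be compared, their drawings should also coincide on the \emph{shared graph} $G_\cap=G_1\cap G_2$.

For drawings with arbitrary curves, this is the well-studied problem \emph{Simultaneous Embedding with Fixed Edges} (SEFE). It is NP-complete for three graphs~\cite{gassner}. For two graphs it can be solved in linear time if the shared graph is biconnected~\cite{adfpr,hjl}. For connected shared graphs, polynomial-time algorithms were found first under additional assumptions, such as maximum degree~5~\cite{br}, and then in general~\cite{ft,bfr}. See~\cite{depian} for recent work.

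The orthogonal version, \osefe, was introduced in 2016 by Angelini et al.~\cite{accdd}. They showed that it is NP-complete if $G_\cap$ consists of a cycle and isolated vertices, and that the analogous problem for three graphs is NP-complete if $G_\cap$ is a cycle. They also gave a polynomial-time algorithm for the case that $G_\cap$ is biconnected and the \emph{union graph} $G_\cup=G_1\cup G_2$ has maximum degree~5. This left open the basic case of two graphs sharing a cycle, where the union graph can have degree~6. It also left open the case of a connected shared graph with cutvertices, already for degree~5. To our knowledge, neither case has been resolved since.

Our starting point is the work of Angelini, Rutter, and Sandhya~\cite{ars} on extending partial orthogonal drawings. They show that a given orthogonal drawing matters only through its embedding and the positions of its free ports, and they encode these positions by three small gadgets in a purely topological problem. We use their gadgets with shared edges in place of predrawn ones. The new difficulty is that the free ports are not given: a vertex with two shared edges may be drawn straight or bent, and both graphs must accept the choice. We show that these choices amount to a matching problem as long as each of them involves at most three further edges, and that they are NP-hard with four.

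\paragraph{Contribution and Outline.}
Section~\ref{sec:prelim} introduces the constraints at the ports. In Section~\ref{sec:test} we solve \osefe for connected shared graphs in $O(2^h n^{3/2})$ time, where $h$ counts the vertices with degree~2 in $G_\cap$ and degree~6 in $G_\cup$. In Section~\ref{sec:hard} we prove NP-completeness for a shared Hamiltonian cycle or path with degree~6, and for a disconnected shared graph with degree~5. Table~\ref{tab} summarizes the results. Statements marked with $\star$ are proved in the Appendix.

\begin{table}[tb]
\centering
\caption{Complexity of \osefe, where $\Delta$ is the maximum degree of $G_\cup$. New results are bold. For $\Delta\le4$ the ports impose no constraint, and the problem is SEFE.}
\label{tab}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
Shared graph & $\Delta\le4$ & $\Delta\le5$ & $\Delta$ unrestricted\\
\hline
biconnected & P~\cite{adfpr,hjl} & P~\cite{accdd} & \textbf{NP-c} (Thm.~\ref{thm:cycle})\\
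connected & P~\cite{br} & \textbf{P} (Thm.~\ref{thm:algo}) & \textbf{NP-c} (Thm.~\ref{thm:cycle})\\
arbitrary & SEFE & \textbf{NP-c} (Thm.~\ref{thm:five}) & NP-c~\cite{accdd}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

An instance $\langle G_1,G_2\rangle$ of \osefe consists of two simple planar graphs of maximum degree~4 on the same $n\ge2$ vertices. An edge is \emph{shared} if it belongs to both graphs, and \emph{exclusive} otherwise. We write $d(v)$ for the number of shared edges at $v$. The \emph{rotation} at a vertex is the clockwise order of its edges. A \emph{SEFE} is a pair of planar embeddings of $G_1$ and $G_2$ that induce the same embedding of $G_\cap$~\cite{js}, that is, the same rotations and the same relative positions of its components. If $G_\cap$ is connected, only the rotations matter.

If $v$ has exactly two shared edges $p,q$, then an exclusive edge $e$ at $v$ lies on one of two \emph{sides}, according to whether the cyclic order is $(p,e,q)$ or $(p,q,e)$. We denote the sides by $0$ and $1$. The ports impose two constraints.
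\begin{description}
\item[(O2)] If $d(v)=2$ and two exclusive edges of the same graph lie on the same side at $v$, then all exclusive edges at $v$ lie on that side.
\item[(O3)] If $d(v)=3$, then all exclusive edges at $v$ lie between the same two consecutive shared edges.
\end{description}

\begin{theorem}[Angelini et al.~\cite{accdd}]
\label{thm:char}
An instance of \osefe is positive if and only if it has a SEFE that satisfies (O2) and (O3). If $G_\cap$ is a Hamiltonian cycle $C$, this holds if and only if the exclusive edges can be assigned to the two sides of $C$ so that (O2) holds and any two edges of the same graph whose endpoints alternate along $C$ get different sides.
\end{theorem}

In particular, \osefe is in NP. We call $v$ \emph{crowded} if $d(v)=2$ and $v$ has degree~4 in both graphs. A crowded vertex satisfies (O2) if and only if it is \emph{bent}, meaning that all four exclusive edges lie on one side, or \emph{straight}, meaning that each graph has one exclusive edge on each side.

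A \emph{pairing} of four objects is a partition into two pairs. A cyclic order \emph{respects} the pairing if both pairs are consecutive. Each pairing is respected by four of the six cyclic orders. Two distinct pairings are both respected by exactly two orders, one the reverse of the other.

We need two standard facts on planar embeddings. First, a rotation system of a connected graph is planar if and only if it is planar on each block and no two blocks alternate around a vertex. Thus, once the blocks are embedded, their rotations can be \emph{merged} independently at each vertex. A cutvertex of degree at most~4 has an incident cut edge, which can be moved to any position in the rotation, or it lies in two blocks with two edges each. In the latter case all four orders respecting this pairing are available, however the blocks are embedded.

Second, the embeddings of a block $B$ are described by its \emph{SPQR-tree}~\cite{dt}, which can be computed in linear time~\cite{gm}. Its leaves are the edges of $B$; the tree of a cut edge is a single leaf. Each inner node has a \emph{skeleton}, whose edges correspond to the incident tree edges. A skeleton is a cycle, a triconnected graph, or a \emph{$k$-bond}, which consists of $k\ge3$ parallel edges. No two cycles are adjacent. The two endpoints of a skeleton edge are the \emph{poles} of the corresponding tree edge. Embedding $B$ amounts to embedding all skeletons independently.

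For a vertex $v$ of $B$, the nodes containing $v$ and the tree edges with pole $v$ form a subtree $T(v,B)$, whose leaves are the edges of $B$ at $v$. The rotation at $v$ in $B$ is the cyclic order of these leaves when each node of $T(v,B)$ is given the rotation of $v$ in its skeleton. It depends only on the \emph{branching nodes}, which are those of degree at least~3 in $T(v,B)$. The cyclic order of three leaves depends only on their \emph{median}, the node where the paths between them meet. In our graphs $T(v,B)$ has at most four leaves, and hence constant size.

Finally, we define an intermediate problem, \psefe. An instance $(G_1,G_2,M)$ consists of two connected planar graphs of maximum degree~4, whose vertex sets may differ, and a set $M$ of \emph{marked} vertices. We require that
\begin{itemize}
\item $G_\cap$ is connected and has an edge,
\item each $v\in M$ has $d(v)=2$, degree~4 in one graph, and degree~3 in the other, and
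\item no vertex $v$ with $d(v)=3$ has degree~4 in both graphs.
\end{itemize}
A vertex is \emph{satisfied} if its shared edges have the same cyclic order in both embeddings and, in case it is marked, (O2) holds at it. A \emph{solution} is a pair of planar embeddings that satisfies all vertices. Note that an unmarked vertex with $d(v)\le2$ is always satisfied.

\section{Testing Algorithm}
\label{sec:test}

Throughout this section $G_\cap$ is connected. We first reduce \osefe to \psefe, and then reduce \psefe to a matching problem.

For each crowded vertex, we choose whether it is to be bent or straight. We mark the vertices with $d(v)=2$ that have degree~4 in one graph and degree~3 in the other. Then we apply the following modifications, which are adapted from the three gadgets of~\cite{ars}.

Case 1: $d(v)=3$ and $v$ has degree~4 in both graphs. We add a shared vertex $v'$ and a shared edge $vv'$, and we move both exclusive edges from $v$ to $v'$.

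Case 2.a: $v$ is crowded and chosen to be bent. We add a shared vertex $v'$ and a shared edge $vv'$, and we move all four exclusive edges from $v$ to $v'$.

Case 2.b: $v$ is crowded and chosen to be straight. We subdivide its two shared edges with shared vertices $p',q'$. For $i=1,2$, we subdivide its two exclusive edges in $G_i$ with vertices $a_i,b_i$ that belong only to $G_i$, and we add the cycle $p'a_iq'b_i$ to $G_i$.

No new vertex is marked. If one of the resulting graphs is not planar, we discard the choice. Otherwise we obtain an instance of \psefe of size $O(n)$.

\begin{restatable}[$\star$]{lemma}{gadgets}
\label{lem:gadgets}
The instance $\langle G_1,G_2\rangle$ is positive if and only if, for some choice at the crowded vertices, the resulting instance of \psefe has a solution.
\end{restatable}

We solve an instance $(G_1,G_2,M)$ of \psefe in three steps.
\begin{enumerate}[Step 1:]
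\item Restrict the embeddings of the 4-bonds, so that every node of an SPQR-tree is described by one bit.
\item Replace these bits by differences of bits, each of which is relevant to only two vertices.
\item Express the condition at each vertex by a matching gadget.
\end{enumerate}
Passing to differences is the classical way to solve planar \nae~\cite{moret}, on which the algorithm of~\cite{accdd} relies, and related planar problems~\cite{dk,kkr}. There, a difference sits on an edge of a plane graph and is seen by its two faces. We do not use a plane constraint graph. Instead, a difference sits on an edge of an SPQR-tree and is seen by its two poles.

Since the maximum degree is~4, the only skeletons with more than two embeddings are the 4-bonds. To restrict them, we propagate orders from one bond to the next, in the spirit of~\cite{br,bfr}.

\begin{restatable}[$\star$]{lemma}{bonds}
\label{lem:bonds}
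In linear time we can either conclude that there is no solution, or compute a pairing of the edges of each 4-bond such that, if there is a solution, then there is one that respects all these pairings.
\end{restatable}

We replace each 4-bond by two adjacent 3-bonds, one for each pair, with the same poles. Their embeddings yield exactly the four orders that respect the pairing. Now each bond and each triconnected skeleton has two embeddings, which are mirror images, and we call them $0$ and $1$. For uniformity, we also give a bit to each cycle and each leaf; it has no effect on the embedding. In the rest of this section, bits are added modulo~2.

Let $X$ be the following graph. It is the disjoint union of the trees of all blocks of $G_1$ and of $G_2$, together with one \emph{link} for each shared edge $uv$. The link joins the two leaves representing $uv$, and its poles are $u$ and $v$. For a vertex $v$, let $X_v\subseteq X$ consist of the trees $T(v,B)$, for all blocks $B$ of $G_1$ and of $G_2$ that contain $v$, and the links with pole $v$. Every edge of $X$ lies in exactly two of the graphs $X_v$.

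An assignment $x$ of bits to the nodes of $X_v$ is \emph{good at $v$} if the resulting rotations of the blocks can be merged, in both graphs, so that $v$ is satisfied. By Lemma~\ref{lem:bonds}, a solution exists if and only if some assignment to the nodes of $X$ is good at every vertex. By mirror symmetry, complementing all bits preserves being good at $v$. For an edge $\mu\nu$ of $X$ we set $\delta x(\mu\nu)=x(\mu)+x(\nu)$, and we define
\[
R_v=\{\,\delta x : x \text{ is an assignment to } X_v \text{ that is good at } v\,\}\subseteq\{0,1\}^{E(X_v)}.
\]
The next lemma shows that these local conditions suffice. Its proof relies on the connectivity of $G_\cap$.

\begin{lemma}
\label{lem:glue}
A solution exists if and only if there is a map $t\colon E(X)\to\{0,1\}$ whose restriction to $E(X_v)$ belongs to $R_v$ for every vertex $v$.
\end{lemma}

\begin{proof}
If $x$ is good at every vertex, take $t=\delta x$. Conversely, let $t$ be given. For each $v$, choose an assignment $x_v$ to $X_v$ that is good at $v$ and has $\delta x_v=t$ on $X_v$. Since $X$ without its links is a forest, there is also an assignment $y$ to $X$ with $\delta y=t$ on all tree edges. On each tree $T(v,B)$ the sum $x_v+y$ is then a constant, which we denote by $z_v(B)$.

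Let $uv$ be a shared edge, and let $B_1$ and $B_2$ be the blocks of $G_1$ and $G_2$ that contain it. Since $\delta x_u$ and $\delta x_v$ agree on the link of $uv$, we have $z_u(B_1)+z_u(B_2)=z_v(B_1)+z_v(B_2)$. Hence we can define
\[
\gamma(uv):=z_u(B_1)+z_v(B_1)=z_u(B_2)+z_v(B_2).
\]
A cycle of $G_\cap$ lies in a single block of $G_1$, so the sum of $\gamma$ along it telescopes to~$0$. Therefore there are bits $c_v$ with $\gamma(uv)=c_u+c_v$ for all shared edges $uv$. We complement $x_v$ whenever $c_v=1$. Afterwards each $x_v$ is still good, and $\gamma=0$.

The shared edges in a block $B$ of $G_i$ form a connected subgraph, because $G_\cap$ is connected and a path between two vertices of $B$ stays in $B$. As $\gamma=0$, the value $z_v(B)$ is the same for all endpoints $v$ of these edges. Call it $z(B)$, and set $z(B)=0$ if $B$ has no shared edge. Define $x=y+z(B)$ on the tree of $B$.

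Then $x=x_v$ on $T(v,B)$ whenever $B$ has a shared edge at $v$. Consider a block $B$ whose edges at $v$ are all exclusive. If there are at most two of them, their rotation does not depend on the bits. If there are more, then $d(v)\le1$, and $v$ is always satisfied. Thus $x$ is good at every vertex.
\qed
\end{proof}

For a set $S$ of edges of $X$, we write $t(S)$ for the sum of $t$ over $S$.

\begin{restatable}[$\star$]{lemma}{localform}
\label{lem:local}
For each vertex $v$, either $R_v=\emptyset$, or there are pairwise disjoint sets $S_1,\dots,S_k\subseteq E(X_v)$, with $k\ge0$, and bits $b_1,\dots,b_k$ such that one of the following holds.
\begin{enumerate}[(i)]
\item $t\in R_v$ if and only if $t(S_j)=b_j$ for all $j$.
\item $k=3$, and $t\in R_v$ if and only if exactly two of the bits $t(S_j)+b_j$ are~$1$.
\end{enumerate}
This description can be computed in constant time.
\end{restatable}

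\begin{theorem}
\label{thm:port}
An instance of \psefe with $n$ vertices can be solved in $O(n^{3/2})$ time.
\end{theorem}

\begin{proof}
We apply Lemmas~\ref{lem:bonds} and~\ref{lem:local}, and reject if some $R_v$ is empty. Otherwise we build a graph $N$. For each edge $f$ of $X$ with poles $u,v$, it has two vertices $f_u,f_v$ and the edge $f_uf_v$. This edge is to be in the matching if and only if $t(f)=1$.

A condition $t(S)=b$ at $v$ prescribes the parity of the number of edges $f\in S$ with $t(f)=0$. We turn $\{f_v:f\in S\}$ into a clique, to which we add one new vertex if this parity is odd. The vertices of the clique that are not matched to the outside can be matched to each other exactly if the condition holds.

For a vertex of type~(ii), we introduce three new bits $s_1,s_2,s_3$, each again represented by an edge of $N$ with two new endpoints. We use one endpoint of $s_j$ to impose $t(S_j)+s_j=b_j$ by a clique as above. We join the three other endpoints to one new vertex. This vertex and its three neighbors can be covered if and only if exactly one of the bits $s_j$ is~$0$.

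Call $f_v$ \emph{optional} if $f$ lies in none of the sets $S_j$ of $v$. By Lemma~\ref{lem:glue}, a solution exists if and only if $N$ has a matching that covers all non-optional vertices. To test this, take two copies of $N$, join the two copies of each optional vertex, and look for a perfect matching. The graph has $O(n)$ vertices and edges, so this takes $O(n^{3/2})$ time~\cite{mv}. All other steps take linear time.
\qed
\end{proof}

Trying all choices in Lemma~\ref{lem:gadgets} yields the main result of this section.

\begin{theorem}
\label{thm:algo}
If the shared graph is connected, \osefe can be solved in $O(2^hn^{3/2})$ time, where $h$ is the number of crowded vertices. In particular, it can be solved in $O(n^{3/2})$ time if, in addition, the union graph has maximum degree~5.
\end{theorem}

\section{Hardness Results}
\label{sec:hard}

We now show that both restrictions in the second part of Theorem~\ref{thm:algo} are needed. We reduce from \emph{positive} \nae, which is NP-complete~\cite{schaefer}. Here each clause consists of three unnegated variables, and these must not all receive the same value. In this section, arithmetic is over the integers.

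We call the exclusive edges of $G_1$ \emph{red} and those of $G_2$ \emph{blue}. Let $a,b\in\{0,1\}$ be the sides of the red edges at a crowded vertex, and let $c,d$ be the sides of the blue edges. Then (O2) holds at this vertex if and only if
\[
a+b=c+d.
\]
Up to negations, this is a clause of \textsc{2-in-4-Sat}, whose planar version is NP-complete by a result of K\'ara, Kratochv\'il, and Wood~\cite{kkw}. We need a special layout, so we give a direct proof.

A \emph{literal} is an expression $x$ or $1-x$ for a $0/1$-variable $x$. A sequence of literals is \emph{non-crossing} if no two distinct variables occur in it in the pattern $x\dots y\dots x\dots y$. A \emph{balance system} is a sequence of equations $a+b=c+d$, where $a,b$ are literals of red variables and $c,d$ are literals of blue variables, such that the red literals and the blue literals each form a non-crossing sequence.

\begin{lemma}
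\label{lem:balance}
It is NP-hard to decide whether a balance system is satisfiable.
\end{lemma}

\begin{proof}
We use lists of variables $L_0,\dots,L_r$, where $L_j$ is red for even $j$ and blue for odd $j$. For $j=1,\dots,r$ we create a \emph{row} of equations, each with two literals from $L_{j-1}$ on the left and two literals from $L_j$ on the right. Along the row, the variables of each of these two lists appear in list order, with repetitions consecutive.

We concatenate the rows and reverse every second one, including the order of the two literals on each side of its equations. The same back-and-forth layout appears in~\cite{accdd}. Among the literals of their color, those of $L_j$ now form an interval, which runs through the list at most once in each direction. Hence, after writing the red side of each equation first, we have a balance system.

Let $\varphi$ be an instance of positive \nae, and let $L_0$ list its variables. A \emph{copy gadget} is an equation $x+x=x'+x'$; it forces $x'=x$. The first row uses copy gadgets to create in $L_1$ one variable for each occurrence of a variable in $\varphi$.

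A \emph{swap gadget} takes two rows. It replaces two adjacent variables $x,y$ of $L_{j-1}$ by $u,w,z$ in $L_j$ and then by $y',x'$ in $L_{j+1}$, using the equations
\begin{align*}
\text{row } j:&& x+x&=u+u, & x+y&=w+z,\\
\text{row } j+1:&& u+w&=y'+x', & z+z&=x'+x'.
\end{align*}
All other variables are copied through both rows. The equations give $u=x$ and $z=x'$. Adding the remaining two then yields $2x+y=2x'+y'$, and hence $x'=x$ and $y'=y$. Conversely, for all values of $x$ and $y$, setting $u=z=x'=x$ and $w=y'=y$ satisfies the four equations. Thus the gadget exchanges two adjacent values and imposes no other condition. With quadratically many swaps we reach a list $L_{r-1}$ in which the three occurrences of each clause are consecutive.

The last row contains a \emph{clause gadget} for each such triple $a,b,c$. It has two variables $z,c'$ in $L_r$ and the equations
\[
a+b=z+(1-c'),\qquad c+c=c'+c'.
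\]
They can be satisfied if and only if $a+b+c\in\{1,2\}$. Hence the system, which has polynomial size, is satisfiable if and only if $\varphi$ is.
\qed
\end{proof}

It remains to represent the variables of one color by chords of a cycle. An assignment of the chords to the sides $0$ and $1$ is \emph{planar} if any two chords with alternating endpoints get different sides.

\begin{restatable}[$\star$]{lemma}{chords}
\label{lem:chords}
Let each of the vertices $v_1,\dots,v_m$ be labeled with two literals, so that the resulting sequence of $2m$ literals is non-crossing. In polynomial time we can construct a cycle through $v_1,\dots,v_m$, in this order, and through $O(m)$ new vertices, together with a set of chords, such that the following hold.
\begin{enumerate}[(i)]
\item Each $v_k$ has two chords, one for each of its literals. Each new vertex has at most one chord, and each chord has a new endpoint.
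\item The planar side assignments correspond bijectively to the $0/1$-assignments of the variables, and the side of the chord of a literal is the value of that literal.
\end{enumerate}
\end{restatable}

\begin{theorem}
\label{thm:cycle}
\osefe is NP-complete, even if the shared graph is a Hamiltonian cycle and the union graph has maximum degree~6.
\end{theorem}

\begin{proof}
Given a balance system, we create a vertex $v_k$ for its $k$-th equation. We apply Lemma~\ref{lem:chords} to the red literals and to the blue literals, with disjoint sets of new vertices. We combine the two cycles into one cycle $C$ that preserves both vertex orders. The graph $G_1$ consists of $C$ and the red chords, and $G_2$ consists of $C$ and the blue chords.

By~(i), both graphs have maximum degree~4 and share exactly $C$. By~(ii), both are planar. The vertices $v_k$ are crowded, and (O2) at $v_k$ is the $k$-th equation. Every other vertex has at most one exclusive edge, so (O2) holds there. By Theorem~\ref{thm:char}, the instance is positive if and only if the system is satisfiable, and the claim follows from Lemma~\ref{lem:balance}.
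\qed
\end{proof}

We can also open the cycle. Delete an edge of $C$ to get a path $P$, extend it with three new vertices to the shared path $s',s,P,t$, and add the red edge $st$ and the blue edge $s't$. Each graph still has a cycle through $P$, so its planar embeddings give the same side assignments as before. The new vertices impose no constraint.

\begin{corollary}
\osefe is NP-complete, even if the shared graph is a Hamiltonian path and the union graph has maximum degree~6.
\end{corollary}

If the shared graph may be disconnected, crowded vertices are not needed. As in~\cite{accdd}, isolated vertices can carry a side from one place to another.

\begin{theorem}
\label{thm:five}
\osefe is NP-complete, even if the shared graph consists of a cycle and isolated vertices and the union graph has maximum degree~5.
\end{theorem}

\begin{proof}
Let $\varphi$ be an instance of positive \nae. For each clause $(x,y,z)$ we take two new variables $\alpha,\beta$ and three consecutive vertices, labeled with
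\[
(\alpha,\alpha),\qquad(1-\alpha,1-\beta),\qquad(\beta,\beta).
\]
Lemma~\ref{lem:chords}, applied to the sequence of all these vertices, gives a shared cycle $C$ and red chords. We join each of the three vertices by a blue edge to its own new vertex, which is isolated in $G_\cap$. These new vertices stand for $x$, $z$, and $y$, in this order. For each variable of $\varphi$, we connect all vertices standing for it by a red path. The union graph has maximum degree~5.

In a SEFE, each red path lies on one side of $C$, and so do the blue edges that end on it. We take this side as the value of the variable. Conversely, any choice of sides for the paths can be combined with any planar side assignment of the chords into a SEFE, since the paths are separate components of $G_1$ and the blue edges are pendant in $G_2$.

Constraint (O2) at the first and the third vertex of a clause says that $\alpha=x$ and $\beta=y$. At the second vertex it then says that $x=y$ implies $z=1-x$. Elsewhere it is void. By Theorem~\ref{thm:char}, the instance is positive if and only if $\varphi$ is satisfiable.
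\qed
\end{proof}

\section{Conclusions}

We determined the complexity of \osefe for connected shared graphs in terms of the maximum degree of the union graph. Up to degree~5 the problem reduces to matching. From degree~6 on it is NP-complete, already for a shared cycle, but it is fixed-parameter tractable in the number $h$ of crowded vertices. For disconnected shared graphs, hardness starts at degree~5 at the latest. Below that degree the problem is plain SEFE, which we did not address.

We close with two questions. 1)~Can the factor $2^h$ in Theorem~\ref{thm:algo} be replaced by $2^{o(h)}$? 2)~Positive instances with a biconnected shared graph can be drawn with three bends per edge~\cite{accdd}. How many bends are needed if the shared graph is only connected?

\begin{thebibliography}{99}

\bibitem{accdd}
Angelini, P., Chaplick, S., Cornelsen, S., Da Lozzo, G., Di Battista, G., Eades, P., Kindermann, P., Kratochv\'il, J., Lipp, F., Rutter, I.: Simultaneous orthogonal planarity. In: GD 2016. LNCS, vol.~9801, pp. 532--545. Springer (2016). arXiv:1608.08427

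\bibitem{adfpr}
Angelini, P., Di Battista, G., Frati, F., Patrignani, M., Rutter, I.: Testing the simultaneous embeddability of two graphs whose intersection is a biconnected or a connected graph. J. Discrete Algorithms \textbf{14}, 150--172 (2012)

\bibitem{ars}
Angelini, P., Rutter, I., Sandhya, T.P.: Extending partial orthogonal drawings. J. Graph Algorithms Appl. \textbf{25}(1), 581--602 (2021)

\bibitem{bfr}
Bl\"asius, T., Fink, S.D., Rutter, I.: Synchronized planarity with applications to constrained planarity problems. ACM Trans. Algorithms \textbf{19}(4) (2023)

\bibitem{br}
Bl\"asius, T., Rutter, I.: Simultaneous PQ-ordering with applications to constrained embedding problems. ACM Trans. Algorithms \textbf{12}(2) (2016)

\bibitem{depian}
Depian, T., Fink, S.D., Firbas, A., Ganian, R., Pfretzschner, M., Rutter, I.: Ramsey meets simultaneous planarity: Vertex integrity and pathwidth. arXiv:2610.16392 (2026)

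\bibitem{dt}
Di Battista, G., Tamassia, R.: On-line planarity testing. SIAM J. Comput. \textbf{25}(5), 956--997 (1996)

\bibitem{dk}
Dvo\v{r}\'ak, Z., Kupec, M.: On planar Boolean CSP. In: ICALP 2015. LNCS, vol.~9134, pp. 432--443. Springer (2015)

\bibitem{ft}
Fulek, R., T\'oth, C.D.: Atomic embeddability, clustered planarity, and thickenability. J. ACM \textbf{69}(2) (2022)

\bibitem{gassner}
Gassner, E., J\"unger, M., Percan, M., Schaefer, M., Schulz, M.: Simultaneous graph embeddings with fixed edges. In: WG 2006. LNCS, vol.~4271, pp. 325--335. Springer (2006)

\bibitem{gm}
Gutwenger, C., Mutzel, P.: A linear time implementation of SPQR-trees. In: GD 2000. LNCS, vol.~1984, pp. 77--90. Springer (2001)

\bibitem{hjl}
Haeupler, B., Jampani, K.R., Lubiw, A.: Testing simultaneous planarity when the common graph is 2-connected. J. Graph Algorithms Appl. \textbf{17}(3), 147--171 (2013)

\bibitem{js}
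J\"unger, M., Schulz, M.: Intersection graphs in simultaneous embedding with fixed edges. J. Graph Algorithms Appl. \textbf{13}(2), 205--218 (2009)

\bibitem{kkw}
K\'ara, J., Kratochv\'il, J., Wood, D.R.: On the complexity of the balanced vertex ordering problem. Discrete Math. Theor. Comput. Sci. \textbf{9}(1), 193--202 (2007)

\bibitem{kkr}
Kazda, A., Kolmogorov, V., Rol\'inek, M.: Even delta-matroids and the complexity of planar Boolean CSPs. ACM Trans. Algorithms \textbf{15}(2) (2019)

\bibitem{mv}
Micali, S., Vazirani, V.V.: An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs. In: FOCS 1980, pp. 17--27 (1980)

\bibitem{moret}
Moret, B.M.E.: Planar NAE3SAT is in P. SIGACT News \textbf{19}(2), 51--54 (1988)

\bibitem{schaefer}
Schaefer, T.J.: The complexity of satisfiability problems. In: STOC 1978, pp. 216--226 (1978)

\bibitem{tamassia}
Tamassia, R.: On embedding a graph in the grid with the minimum number of bends. SIAM J. Comput. \textbf{16}(3), 421--444 (1987)

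\end{thebibliography}

\clearpage
\appendix
\section*{Appendix: Omitted Proofs}

\gadgets*
\begin{proof}
Suppose that the instance is positive. Take a SEFE as in Theorem~\ref{thm:char}, and choose bent or straight at each crowded vertex accordingly. We insert each gadget in a small disk around its vertex $v$.

In Case~1, the edge $vv'$ takes the place of the exclusive edge in each rotation. By (O3), the four shared edges then have the same order in both graphs. In Case~2.a, the two exclusive edges of $G_i$ are consecutive at $v$, so they can be split off to $v'$. The edge $vv'$ lies on the same side in both graphs. In Case~2.b, shared and exclusive edges alternate around $v$ in $G_i$, so the new cycle can be drawn around $v$. The new vertices are unmarked and have at most two shared edges. Hence all vertices are satisfied.

Conversely, take a solution of the modified instance. In Cases~1 and~2.a we contract $vv'$. Since $v$ was satisfied, its original shared edges have the same order in both graphs, and all its exclusive edges now lie between the same two of them. In Case~2.b, the vertex $v$ is the center of a wheel in each graph. A wheel is triconnected, so shared and exclusive edges alternate around $v$. After deleting the two cycles and undoing the subdivisions, $v$ is straight.

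These operations do not change the rotations at the other original vertices. The marked ones satisfy (O2) by definition, and at the remaining ones (O2) and (O3) are void. As $G_\cap$ is connected, we have a SEFE, and Theorem~\ref{thm:char} applies.
\qed
\end{proof}

\bonds*
\begin{proof}
Each pole of a 4-bond of $G_i$ has degree~4 and lies in a single block of $G_i$, and its edges correspond bijectively to the edges of the bond. The embedding of the bond determines the rotations at its two poles in $G_i$ and affects no other rotation.

Call $v$ a \emph{joint} if $d(v)=4$ and $v$ is a pole of a 4-bond in both graphs. Consider the multigraph whose nodes are the 4-bonds and whose edges are the joints. It has maximum degree~2, so its components, which we call \emph{chains}, are paths and cycles.

Fix a chain and, if it is a cycle, ignore one of its joints for now. The other joints let us name the edges of all its bonds consistently by $1,2,3,4$. These joints are satisfied if and only if all bonds are embedded according to one cyclic order $\sigma$ of $\{1,2,3,4\}$, the \emph{state} of the chain. The rotation at each pole is then $\sigma$ or its reverse, where the direction depends only on the pole. We choose one pairing for the whole chain. We show that any solution can be made to respect it by changing only the state and the rotations at the poles of this chain. As this does not change the embedding of any other skeleton, the chains can be treated one after the other.

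If the chain is a cycle, we test the six states against the ignored joint. If none satisfies it, there is no solution. Otherwise we pick one that does, and a pairing that it respects. This state can be substituted into any solution, since all poles of the chain are joints.

If the chain is a path, it has two \emph{ends}, the poles that are not joints. Let $v$ be an end, belonging to a bond of $G_i$, and let $G_j$ be the other graph. By the definition of \psefe, either $v$ is always satisfied or it is not a pole of a 4-bond of $G_j$. We distinguish three types of ends.
\begin{enumerate}[(a)]
\item $d(v)=4$ and $v$ has no cut edge in $G_j$. Then, in $G_j$, the vertex $v$ lies in two blocks with two edges each, or its tree has two branching nodes, or its only branching node is triconnected. In each case we can read off a pairing that every rotation of $v$ in $G_j$ respects.
\item $v$ is unmarked and not of type~(a). Then there is a set $\tau$ of three edges at $v$ such that $v$ can be kept satisfied under any change of state that preserves the cyclic order of $\tau$. If $d(v)\le2$, any three edges will do. If $d(v)=3$, take the shared edges. If $d(v)=4$, take all edges except one cut edge of $G_j$; that edge can be moved in $G_j$ to wherever it is needed.
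\item $v$ is marked. Then $v$ is satisfied by every state that puts its two exclusive edges of $G_i$ on different sides.
\end{enumerate}
Given a solution and an arbitrary state $\sigma$, an end of type~(b) or~(c) can be kept satisfied with $\sigma$ or with its reverse. Indeed, reversing the state reverses the order of $\tau$ in type~(b), and it exchanges the two sides in type~(c).

If some end has type~(a), we take its pairing, which every solution respects. Otherwise, if some end $v$ has type~(c), let $\sigma$ be a state that puts the exclusive edges at $v$ on different sides. Both $\sigma$ and its reverse satisfy $v$, and one of them works for the other end. We take a pairing that $\sigma$ respects.

Finally, suppose that both ends have type~(b). After renaming, one triple is $\{1,2,3\}$ and the other is $\{1,2,3\}$ or $\{1,2,4\}$. We take the pairing $\{1,3\},\{2,4\}$. The orders respecting it are
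\[
(1,3,2,4),\quad(1,3,4,2),\quad(3,1,2,4),\quad(3,1,4,2).
\]
They induce all four combinations of cyclic orders on $\{1,2,3\}$ and $\{1,2,4\}$, so one of them preserves the orders of both triples.

Each chain is processed in time linear in its length.
\qed
\end{proof}

\localform*
\begin{proof}
We may assume that some assignment $x_0$ is good at $v$. Call $v$ \emph{simple} if the nodes of $X_v$ can be partitioned into classes so that
\begin{itemize}
\item $x$ is good at $v$ if and only if $x+x_0$ is constant on each class, and
\item the multigraph $Y_v$ obtained by identifying the nodes of each class has pairwise edge-disjoint cycles, where loops count as cycles.
\end{itemize}
Then $t\in R_v$ if and only if $t+\delta x_0$ sums to~$0$ on each cycle of $Y_v$, which is a description of type~(i). Below we mention only classes with more than one node. Note that every cycle of $X_v$ uses at least two links, and that two links lie on at most one cycle that uses no other link.

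Case 1: $v$ is unmarked and $d(v)\le2$. Every assignment is good, and $X_v$ has at most one cycle. Hence $v$ is simple.

Case 2: $v$ is marked. Let $p,q$ be its shared edges. By symmetry, let $v$ have exclusive edges $a,b$ in $G_1$ and $c$ in $G_2$. Again $X_v$ has at most one cycle.

If $v$ is a cutvertex of one of the graphs, then every assignment is good, and $v$ is simple. Indeed, a cut edge of $G_2$ can be moved so that $c$ lies on either side. A cut edge of $G_1$ can be moved so that $a$ and $b$ lie on different sides. If $v$ lies in two blocks of $G_1$ with two edges each, then some rotation and its reverse are both available, and one of them satisfies (O2).

Otherwise, let $\mu$ be the median of $p,q,a$, let $\nu$ be the median of $p,q,b$, and let $\kappa$ be the median of $p,q,c$. These nodes lie on the unique cycle of $X_v$. There are constants $\alpha,\beta,\gamma$ such that the side of $a$ is $x(\mu)+\alpha$, the side of $b$ is $x(\nu)+\beta$, and the side opposite to $c$ is $x(\kappa)+\gamma$. The assignment is good if and only if these three bits are not all equal.

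If $\mu=\nu$ and $\alpha\ne\beta$, every assignment is good. If $\mu=\nu$ and $\alpha=\beta$, the condition prescribes $x(\mu)+x(\kappa)$, and identifying $\mu$ with $\kappa$ splits the cycle into two edge-disjoint cycles. In both cases $v$ is simple.

If $\mu\ne\nu$, then $\mu,\nu,\kappa$ divide the cycle into three paths $S_1,S_2,S_3$. For $t=\delta x$, the pairwise sums of the three bits are $t(S_j)+b_j$, where $b_1,b_2,b_3$ are the corresponding pairwise sums of $\alpha,\beta,\gamma$. The three bits are not all equal if and only if exactly two of these sums are~$1$. Conversely, if a map $t$ has this property, then it sums to~$0$ on the cycle, since $b_1+b_2+b_3=0$. So it has the form $\delta x$, and $x$ is good. This is a description of type~(ii).

Case 3: $d(v)=3$, or $d(v)=4$ and some edge $e$ at $v$ is a cut edge of $G_1$ or $G_2$. Let $\tau$ be the set of the three shared edges at $v$ other than $e$. If $e$ exists, it can be placed freely in one graph, and its link lies on no cycle. Thus an assignment is good if and only if $\tau$ can be given the same cyclic order in both graphs.

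Suppose that $\tau$ lies within one block in both graphs, with medians $\mu$ and $\kappa$. The condition prescribes $x(\mu)+x(\kappa)$. The cycles of $X_v$ are formed by three internally disjoint paths from $\mu$ to $\kappa$. Identifying $\mu$ with $\kappa$ turns these paths into three edge-disjoint cycles, so $v$ is simple.

Otherwise, some block of some $G_i$ contains exactly one edge of $\tau$. The link of this edge lies on no cycle, so $X_v$ has at most one cycle. Moreover, either an edge of $\tau$ is a cut edge of $G_i$, or $v$ lies in two blocks of $G_i$ with two edges each. In both cases, both orders of $\tau$ are available in $G_i$ for every assignment. Hence $v$ is simple.

Case 4: $d(v)=4$ and no edge at $v$ is a cut edge of $G_1$ or $G_2$. Here all nodes of $X_v$ other than the branching nodes have degree~2. Let $\Sigma_i$ be the set of rotations that $v$ can have in $G_i$. There are three possibilities.
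\begin{itemize}
\item $v$ lies in two blocks. There is no branching node, $\Sigma_i$ consists of the four orders respecting a pairing, and all of them are available for every assignment.
\item There are two branching nodes. Again $\Sigma_i$ consists of the four orders respecting a pairing, and the two bits select one of them bijectively.
\item There is one branching node. Its bit selects between an order and its reverse.
\end{itemize}

Suppose first that $\Sigma_1=\Sigma_2$ and that this set has four elements. If $v$ is a cutvertex of at least one graph, then every assignment is good, and $X_v$ consists of two disjoint cycles, possibly joined by a path. Otherwise, an assignment is good if and only if, for each of the two pairs of edges, the two branching nodes at which this pair meets have the same rotation. This gives two classes. In $Y_v$ they are joined by two paths, which form one cycle, and each carries two further cycles. In both cases $v$ is simple.

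In all remaining cases, $\Sigma_1\cap\Sigma_2$ consists of one order and its reverse; it is not empty because $x_0$ is good. This order determines the bits of all branching nodes, and its reverse determines the complementary bits. So the branching nodes form a single class. Then $Y_v$ has at most one node of degree greater than~2, its cycles are edge-disjoint, and $v$ is simple.

Since $X_v$ has constant size, $R_v$ and its description can be found by exhaustive search in constant time.
\qed
\end{proof}

\chords*
\begin{proof}
We place the vertices on a line and close the line to a cycle at the end. For the second literal of $v_k$ we insert a gadget directly to the right of $v_k$.
\begin{itemize}
\item If the literal is unnegated, the vertex order is $v_k,s,t,w$. We add the chord $v_kw$, which we call the \emph{cover} of the gadget.
\item If the literal is negated, the vertex order is $v_k,w_1,w_2,s,t,w$. We add the chords $v_kw_2$ and $w_1w$, whose endpoints alternate. The cover is $w_1w$.
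\end{itemize}
For the first literal we insert the mirror image directly to the left of $v_k$. In either case the chord at $v_k$ is the chord of the literal, and $s,t$ are the \emph{terminals} of the gadget. For any two consecutive occurrences of a variable, we add a \emph{connector}, which is a chord from the right terminal of the earlier occurrence to the left terminal of the later one. No chord joins two neighbors on the cycle, and (i) holds.

We now list the pairs of chords with alternating endpoints. The gadgets occupy intervals that overlap only in the vertices $v_k$, so chords of different gadgets do not alternate. Within a gadget, the cover is the only chord that has the terminals between its endpoints. Hence a connector alternates with the covers of the two gadgets that it joins, and with no other chord of a gadget. Connectors of the same variable span disjoint intervals. Connectors of different variables do not alternate, because the sequence of literals is non-crossing.

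Thus the graph of alternating pairs has one component for each variable. This component is a path of covers and connectors, with one pendant node for each negated occurrence. It has exactly two proper 2-colorings, and in each of them all covers get the same side. We take this side as the value of the variable. The chord of an unnegated literal is a cover, and the chord of a negated literal lies opposite to its cover. This proves~(ii).
\qed
\end{proof}

\end{document}
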